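\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\Tr{{\rm Tr}}
\def\En{E_{\rm neg}}
\def\Ed{E_{\rm dom}}
\def\e{\varepsilon}
\def\k{\kappa}
\def\f{\varphi}

\title{Vacuum entanglement of two balls\\ and the prolate operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the logarithmic negativity between two disjoint balls in the vacuum of the free massless scalar field. In every odd space dimension $d\geq3$, and for the Maxwell field in $d=3$, we obtain an exact formula at all distances: a sum over the zeros of finite Toeplitz determinants of Legendre functions. In every dimension $d\geq2$, the scalar negativity of two balls of radius $R$ with centres at distance $L$ is asymptotic to $2e^{-\pi c_dL/2R}$. Here $c_d$ is the imaginary bandwidth at which a truncated Fourier transform has norm one. This determines the decay rates that Klco and Savage estimated on the lattice. We also prove that the negativity equals the logarithmic dominance, an entanglement measure that vanishes only on separable states. The method uses the modular Hamiltonian of the ball to turn partial transposition into a concentration problem.
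\end{abstract}

\section{Introduction}
In this paper we compute the entanglement that the vacuum of a free massless field carries between two disjoint balls, in space dimension $d\geq2$. We rely on the modular Hamiltonian of a ball, which Longo \cite{L23} linked to the concentration problem of signal theory. We first describe the problem and the ingredients of its solution.
\smallskip

\noindent
{\it Entanglement at a distance.}
Let $B_1,B_2\subset\RR^d$ be balls of radius $R$ with centres at distance $L>2R$, and let $\A_1,\A_2$ be the corresponding von Neumann algebras of the free massless scalar field. The vacuum gives a mixed normal state $\omega$ of $\A_1\otimes\A_2$. The most studied measure of its entanglement is the {\it logarithmic negativity} \cite{VW}
\[
\En=\sup\,\log\|\rho^{\Gamma}\|_1\,.
\]
The supremum is over all choices of finitely many canonical modes in each ball, $\rho$ is the density matrix of $\omega$ on these modes, and $\Gamma$ is the transposition of the second factor. Logarithms are natural.

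The negativity can vanish on entangled states, so we also consider the {\it logarithmic dominance} of Hollands and Sanders \cite{HS},
\[
\Ed=\inf\{\log\sigma(1):\ \sigma\geq\omega,\ \sigma\ \text{separable}\}\,.
\]
For us a functional is {\it separable} if it lies in the norm closed convex cone generated by the normal product states. $\Ed$ vanishes only on separable states, and it majorizes the relative entropy of entanglement.

Correlations decay as a power of $L$, and so do the upper bounds in \cite{HS}. The negativity is much smaller. In one dimension, Marcovitch, Retzker, Plenio and Reznik \cite{MRPR} observed an exponential decay numerically, and the replica computations of Calabrese, Cardy and Tonni \cite{CCT} indicate a decay faster than any power. Klco and Savage \cite{KS1,KS2} went to higher dimensions. Their lattice data follow a law $e^{-bL/2R}$ with
\begin{equation}\label{lattice}
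b=5.29(4)\quad(d=2)\,,\qquad b=7.6(1)\quad(d=3)\,,
\end{equation}
and they point out that this regime has resisted analytic treatment.

The one-dimensional problem was recently solved for the chiral current, by Arias, Huerta, Rotaru and Tonni \cite{AHRT} and by Pye, Hingane and Jonsson \cite{PHJ1,PHJ2}. The latter authors find the rate $\pi j_{0,1}$, where $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$. For $d\geq2$ we know of no published formula for the negativity or for its decay rate.
\smallskip

\noindent
{\it The ball and the prolate operator.}
Slepian and Pollak \cite{SP,S4} solved the problem of concentrating a function together with its Fourier transform. They used the fact that the truncated Fourier transform with bandwidth $c$ commutes with a differential operator, the {\it prolate operator}
\[
W(c)=\nabla(1-r^2)\nabla-c^2r^2\,.
\]
Longo \cite{L23} observed that $W(c)$ is built from the Legendre operator $\nabla(1-r^2)\nabla$ and the parabolic weight $1-r^2$. Up to an additive constant in the first one, these are the two blocks of the modular Hamiltonian of the unit ball for the wave equation \cite{HL,LM}. This allowed him to read a concentration problem in terms of modular theory. We shall go the other way, from a question in modular theory to a concentration problem.
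\smallskip

\noindent
{\it Partial transposition as concentration.}
Let $\Delta=e^{-2\pi K}$ be the one-particle modular operator of the unit ball, and $L_0$ the conformal Hamiltonian. Define $q\in(0,1)$ by
\begin{equation}\label{q}
q^{1/2}+q^{-1/2}=L/R\,.
\end{equation}
For $\k>0$ we consider the trace class operator
\begin{equation}\label{A}
A_\k=T^{1/2}F_\k T^{1/2}\,,\qquad T=q^{L_0}\,,\qquad F_\k=\frac{\cosh\pi\k}{\cosh\pi(K-\k)}\,.
\end{equation}
It plays the role of the angle operator: $T$ favours low conformal energy, while $F_\k$ favours modular frequency close to $\k$. We call $\k$ a {\it threshold} if $1$ is an eigenvalue of $A_\k$. Listing the thresholds $\k_j$ with multiplicity, we shall prove that (Theorem \ref{equal})
\[
\En=\Ed=\sum_j\log\coth\pi\k_j\,.
\]

\noindent
{\it The value of the negativity.}
The operator $A_\k$ splits into sectors of angular momentum $\ell$, which depend only on $h=\ell+(d-1)/2$. For odd $d$ we find all thresholds (Theorem \ref{exact}). In the sector $h$ they are the positive zeros of
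\[
\det\Big[\mathsf P^{-\e}_{-\frac12+i\k+j-k}\Big(\frac{L^2+4R^2}{L^2-4R^2}\Big)\Big]_{j,k=1}^{h-\e}\,,
\]
where $\mathsf P$ is the Legendre function and $\e\in\{0,1\}$ makes $h-\e$ odd. The sector $h=1$ is the chiral current, so that case is covered by the one-dimensional works above. For even $d$ we have no finite determinant, and the thresholds are given by the eigenvalue condition for $A_\k$.

As $L\to\infty$, in every dimension, $A_\k$ tends to a truncated Fourier transform with imaginary bandwidth $ic$, whose leading eigenfunction is the ground state of $-W(ic)$. We deduce that (Theorem \ref{asym})
\[
\En=\Ed\sim2\,e^{-\pi c_dL/2R}\,,
\]
where $c_d$ is the value of $c$ at which that transform, on the unit ball of $\RR^{2d-2}$, has norm one. We have $c_3=j_{0,1}$ and, numerically, $c_2\approx1.668$. The rates $\pi c_2\approx5.24$ and $\pi c_3\approx7.555$ are to be compared with \eqref{lattice}. For the electromagnetic field the law is $12\,e^{-\pi j_{1,1}L/2R}$.

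\section{The modular Hamiltonian of the ball}
Let $d\geq2$ and let $\H=L^2(\RR^d,dp/|p|)$ be the one-particle space. Scalar products are antilinear in the first entry. We put $\beta=\Im(\cdot,\cdot)$. The Weyl operators on Fock space satisfy
\[
V(\Phi)V(\Psi)=e^{-i\beta(\Phi,\Psi)}V(\Phi+\Psi)\,,\qquad\omega(V(\Phi))=e^{-\|\Phi\|^2/2}\,.
\]
For $O\subset\RR^d$, let $H(O)$ be the closed real subspace generated by the waves with Cauchy data supported in $O$. The algebra $\A_i$ is generated by the $V(\Phi)$ with $\Phi\in H(B_i)$. We write $H=H(B)$, with $B$ the unit ball. The following facts are known.
\begin{itemize}
\item[(a)] $H$ is a standard subspace. Let $\Delta,J$ be its modular operator and conjugation. The symplectic complement $H'=JH$ is the subspace of the exterior of $B$. The M\"obius group of $\RR^d\cup\{\infty\}$ acts unitarily on $\H$, and covariantly on the subspaces of balls and their exteriors \cite{HL,LM}.
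\item[(b)] On Cauchy data, the generator of the modular group has the two blocks $\pi(1-r^2)$ and $\pi(\nabla(1-r^2)\nabla-d+1)$ \cite{LM,L23}. In momentum space this reads $\Delta=e^{-2\pi K}$, where
\[
K=\tfrac12|p|(1+\nabla_p^2)\,.
\]
The operators $K$, $L_0=\frac12|p|(1-\nabla_p^2)$ and the dilation generator give a positive energy representation of the universal cover of ${\rm SL}(2,\RR)$.
\item[(c)] Let $U$ be the dilation unitary with $UH=H(qB)$, $0<q<1$. The closure of $\Delta^{1/4}U\Delta^{-1/4}$ is $T=q^{L_0}$. This formula of Schroer and Wiesbrock is proved by Buchholz, D'Antoni and Longo \cite{BDL} for every positive energy representation of that group.
\end{itemize}
The M\"obius invariant of the pair $B_1,B_2$ is the inversive distance $(L^2-2R^2)/2R^2$. For $qB$ and the exterior of $B$ it is $(q+q^{-1})/2$. By (a), with $q$ as in \eqref{q}, we may thus assume that
\[
H(B_1)=UH\,,\qquad H(B_2)=JH\,.
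\]

We now diagonalize $K$. For $h\geq1/2$ put
\[
w(k)=w_h(k)=\frac{2^{2h}}{2\pi}|\Gamma(h+ik)|^2\,,\qquad\D_h=L^2(\RR,w\,dk)\,.
\]
The Meixner--Pollaczek polynomials $P_n$ are defined by
\begin{equation}\label{gen}
\sum_{n\geq0}P_n(k)z^n=(1-iz)^{-h+ik}(1+iz)^{-h-ik}=(1+z^2)^{-h}e^{2k\arctan z}\,.
\end{equation}
They form an orthogonal basis of $\D_h$, and \cite[Sect.~9.7]{KLS}
\begin{equation}\label{MP}
\|P_n\|^2=\frac{\Gamma(n+2h)}{n!}\geq\Gamma(2h)\,,\qquad
\int e^{\theta k}w\,dk=\frac{\Gamma(2h)}{\cos^{2h}(\theta/2)}\quad(|\Re\theta|<\pi)\,.
\end{equation}
We set $e_n=P_n/\|P_n\|$. Let $m_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$ on $S^{d-1}$.

\begin{lemma}\label{sectors}
We have $\H=\bigoplus_{\ell\geq0}\D_{h_\ell}\otimes\CC^{m_\ell}$, with $h_\ell=\ell+(d-1)/2$. On $\D_h$, $K$ is the multiplication by $k$, and $L_0e_n=(h+n)e_n$.
\end{lemma}
\begin{proof}
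Let $Y$ run over an orthonormal basis of spherical harmonics, let $\ell$ be its degree and $h=h_\ell$. The functions $(-1)^ne^{-|p|}|p|^\ell L_n^{(2h-1)}(2|p|)Y$, with $L_n^{(\alpha)}$ the Laguerre polynomials, form an orthogonal basis of $\H$. They are eigenvectors of $L_0$ with eigenvalue $h+n$. Denote by $e_n$ the normalized functions. Since $K=|p|-L_0$, the Laguerre recurrence gives
\[
2Ke_n=\sqrt{(n+1)(n+2h)}\,e_{n+1}+\sqrt{n(n+2h-1)}\,e_{n-1}\,.
\]
This Jacobi matrix is essentially selfadjoint by Carleman's criterion, and it is the recurrence of the polynomials $P_n/\|P_n\|$.
\end{proof}

In particular $K$ has no kernel, so $\beta$ is non-degenerate on $H$. Moreover $T$ is of trace class and $\|T\|=q^{h_0}<1$, so the second quantization of $T$ is of trace class too. By (c) and \cite{BDL}, this implies that $\A_1\vee\A_2$ is naturally isomorphic to the von Neumann tensor product $\A_1\otimes\A_2$.

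\section{Modular theory and partial transposition}
In this section we express both entanglement measures in terms of the thresholds. For a bilinear form $\gamma$ we abbreviate $\gamma(\Psi,\Psi)$ to $\gamma(\Psi)$.

\subsection{Thresholds}
For $\Phi,\Psi\in H$ put $\f=\Delta^{1/4}\Phi$ and $\psi=\Delta^{1/4}\Psi$. Since $J\Phi=\Delta^{1/2}\Phi$ and $U\Psi\in H$, we have in the sense of forms
\[
(\Phi,\Psi)=(\f,e^{\pi K}\psi)\,,\qquad
\overline{(\Phi,\Psi)}=(\f,e^{-\pi K}\psi)\,,\qquad
(J\Phi,U\Psi)=(\f,T\psi)\,.
\]
The last equality follows from (c), and this quantity is real because $J\Phi\in H'$. Therefore
\begin{equation}\label{forms}
\gamma_\pm(\Phi,\Psi)=\big(\f,(\cosh\pi K\pm T)\psi\big)
\end{equation}
defines two real scalar products on $H$, both equivalent to $\Re(\cdot,\cdot)$, and
\[
i\beta(\Phi,\Psi)=(\f,\sinh\pi K\,\psi)\,.
\]

We parametrize $H(B_1)+H(B_2)$ by $\iota(\Psi_1,\Psi_2)=U\Psi_1+J\Psi_2$, with $\Psi_i\in H$. Put $\Psi_\pm=(\Psi_1\pm\Psi_2)/\sqrt2$. With $\iota=\iota(\Psi_1,\Psi_2)$ and $\iota'=\iota(\Psi_1',\Psi_2')$, we get
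\begin{align}
\|\iota\|^2&=\gamma_+(\Psi_+)+\gamma_-(\Psi_-)\,,\label{cov}\\
\beta(\iota,\iota')&=\beta(\Psi_1,\Psi_1')-\beta(\Psi_2,\Psi_2')=\beta(\Psi_+,\Psi_-')+\beta(\Psi_-,\Psi_+')\,.\label{symp}
\end{align}

Let $Z$ be the bounded skew-adjoint operator on $(H,\gamma_-)$ defined by
\[
\beta(\Phi,\Psi)=\gamma_-(\Phi,Z\Psi)\,.
\]
Then $iZ$ is selfadjoint on the complexification of $H$. Denote by $n(\k)$ the number of eigenvalues of $A_\k$ larger than $1$.

\begin{lemma}\label{BS}
The thresholds, repeated $\dim\ker(A_\k-1)$ times, form a sequence $0<\k_1\leq\k_2\leq\cdots$ with no finite accumulation point. The spectrum of $iZ$ in $(1,\infty)$ consists of the eigenvalues $a_j=\coth\pi\k_j$. Moreover $n(\k)=\#\{j:\k_j<\k\}$, and
\begin{equation}\label{sum}
\sum_j\log a_j=\int_0^\infty n(\k)\frac{2\pi\,d\k}{\sinh2\pi\k}<\infty\,.
\end{equation}
The same holds in each sector $\D_h$.
\end{lemma}
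\begin{proof}
This is a Birman--Schwinger argument. The map $\Delta^{1/4}$ identifies $H+iH=D(\Delta^{1/2})$ with the form domain of $\cosh\pi K$. By \eqref{forms}, the form of $1-\tanh(\pi\k)\,iZ$ becomes
\[
\cosh\pi K-\tanh(\pi\k)\sinh\pi K-T=F_\k^{-1}-T\,.
\]
Now $F_\k^{1/2}$ is an isomorphism of $\H$ onto that form domain. So the form has the same nullity and the same negative index as $1-F_\k^{1/2}TF_\k^{1/2}$, hence as $1-A_\k$. The nullity is the multiplicity of $\coth\pi\k$ as an eigenvalue of $iZ$. The negative index is the rank of the spectral projection of $iZ$ for $(\coth\pi\k,\infty)$, and it is finite because $A_\k$ is compact.

The equality in \eqref{sum} follows by Fubini's theorem. Since $F_\k\leq\cosh\pi\k$, we have $n(\k)=0$ for small $\k$, and $n(\k)\leq\Tr A_\k\leq\cosh(\pi\k)\,\Tr\,T$. So the integral converges. All these operators are reduced by the sectors.
\end{proof}

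Thus there are $Z$-invariant planes $X_j\subset H$, mutually orthogonal for both $\gamma_-$ and $\beta$, with $|Z|=a_j$ on $X_j$. On their orthogonal complement, $|Z|\leq1$.

\subsection{Negativity and dominance}
A {\it set of modes} in $B_i$ is a finite-dimensional subspace of $H(B_i)$ on which $\beta$ is non-degenerate. It generates a type I subfactor of $\A_i$.

\begin{proposition}\label{neg}
$\En=\sum_j\log a_j$.
\end{proposition}
\begin{proof}
We use the formula of Vidal and Werner \cite{VW} for a Gaussian state on finitely many modes. Reverse the sign of the symplectic form of the second system, and represent the resulting form by a skew-adjoint operator $Z'$ with respect to the covariance. Then $\log\|\rho^\Gamma\|_1$ is the sum of the logarithms of the eigenvalues of $iZ'$ larger than $1$.

By \eqref{symp}, the reversed form is $\beta(\Psi_+,\Psi_+')+\beta(\Psi_-,\Psi_-')$. So by \eqref{cov}, $Z'$ is a compression of $Z_+\oplus Z$, where $Z_+$ represents $\beta$ with respect to $\gamma_+$. We have $\|Z_+\|\leq1$ because $T\geq0$. The min-max principle gives $\log\|\rho^\Gamma\|_1\leq\sum_j\log a_j$. For the modes $UX$ and $JX$, with $X=X_1+\dots+X_n$, we get $\log\|\rho^\Gamma\|_1=\sum_{j\leq n}\log a_j$.
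\end{proof}

We turn to the dominance. On the lattice, the question whether the negativity detects all the entanglement of two regions is studied in \cite{KS2,GK}. The dominance of a two-mode squeezed vacuum is computed in \cite{LRTF}, and operator means are applied to Gaussian separability in \cite{LSA}. We need two lemmas.

\begin{lemma}\label{onemode}
Let $a>1$, and let $\rho_a$ be the one-mode density matrix with
\[
\Tr\,\rho_aV(x+iy)=\exp\big(-\tfrac12(ax^2+(2-a^{-1})y^2)\big)\,.
\]
Then $\rho_a\geq a^{-1/2}|\Omega\rangle\langle\Omega|$, where $\Omega$ is the vacuum vector.
\end{lemma}
\begin{proof}
Put $s=\sqrt{2a-1}$ and $u=(s-1)/(s+1)$. The squeezing with parameter $t$ given by $e^{2t}=a/s$ carries $\rho_a$ to the thermal state $(1-u)u^{\mathsf N}$, with $\mathsf N$ the number operator. We have $\tanh t=u^2$. So $\Omega$ is carried to a vector with $2m$ particles with probability $\sqrt{1-u^4}\binom{2m}{m}(u^2/2)^{2m}$. Hence
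\[
\|\rho_a^{-1/2}\Omega\|^2=\frac{\sqrt{1-u^4}}{1-u}\sum_m\binom{2m}{m}\Big(\frac u2\Big)^{2m}=\frac{\sqrt{1+u^2}}{1-u}=\sqrt a\,,
\]
and the Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{finite}
A normal state $\sigma$ of $\A_1\otimes\A_2$ is separable if its restriction to every pair of sets of modes is separable.
\end{lemma}
\begin{proof}
Choose increasing sets of modes with dense union in $H(B_i)$, and let $\mathcal N_{i,n}\subset\A_i$ be the factors they generate. Let $\epsilon_{i,n}:\A_i\to\mathcal N_{i,n}$ be the generalized conditional expectation \cite{AC} for the vacuum. It is normal, unital and completely positive. Then $\epsilon_n=\epsilon_{1,n}\otimes\epsilon_{2,n}$ is the generalized conditional expectation for the product of the two vacua.

For increasing subalgebras that generate the whole algebra, these maps converge strongly to the identity, pointwise \cite{HT}. So the separable states $\sigma\circ\epsilon_n$ converge weakly to $\sigma$ in the predual. A norm closed convex set is weakly closed.
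\end{proof}

\begin{theorem}\label{equal}
For every $d\geq2$ and $L>2R$,
\[
\En=\Ed=\sum_j\log\coth\pi\k_j\,.
\]
\end{theorem}
\begin{proof}
By Prop.~\ref{neg}, we have to show that $\Ed=\sum_j\log a_j$.

{\it Lower bound.} Identify $X_1+\dots+X_n$ with $\CC^n$ so that $\beta$ is the standard symplectic form and $\gamma_-(z)=\sum_j|z_j|^2/a_j$. By \eqref{symp}, the $V(Uz-Jz)$ form a commutative unitary group. Hence, for $s>0$,
\[
Y_s=\pi^{-n}\int V(Uz)V(-Jz)\,e^{-s|z|^2}d^{2n}z
\]
is a positive operator. By \eqref{cov}, $\omega(Y_s)=\prod_{j\leq n}(s+a_j^{-1})^{-1}$.

Every density matrix $\rho$ on $n$ modes satisfies $\pi^{-n}\int|\Tr\,\rho V(z)|^2d^{2n}z=\Tr\,\rho^2\leq1$. By the Schwarz inequality, $Y_s$ has expectation at most $1$ in every normal product state. If $\sigma\geq\omega$ is separable, then $\sigma(1)\geq\sigma(Y_s)\geq\omega(Y_s)$. Now let $s\to0$ and $n\to\infty$.

{\it Upper bound.} Let $\{\Phi_i\}$ be the union of $\gamma_-$-orthonormal bases of the planes $X_j$, and put $b_i=a_j$ if $\Phi_i\in X_j$. By \eqref{cov} and \eqref{symp}, the vectors $v_i=\iota(\Phi_i,-\Phi_i)/\sqrt2$ are orthonormal in the complex Hilbert space $\H$, and
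\[
\Re(v_i,\iota(\Psi_1,\Psi_2))=\gamma_-(\Phi_i,\Psi_-)\,.
\]
Let $\sigma$ be the product of the states $\rho_{b_i}$ on the modes $v_i$ and of the vacuum on their orthogonal complement. By Lemma \ref{onemode}, $\rho_{b_i}$ is within trace distance $2(1-b_i^{-1/2})$ of the vacuum, and these numbers are summable by \eqref{sum}. So the product converges in trace norm on Fock space, and
\[
\omega\leq\Big(\prod_ja_j\Big)\sigma\,.
\]

It remains to show that $\sigma$ is separable. Put $\gamma_0(\Psi)=\gamma_-(\Psi,|Z|\Psi)$. The polar decomposition of $Z$ gives $\beta(\Phi,\Psi)^2\leq\gamma_0(\Phi)\gamma_0(\Psi)$. So $\gamma_0$ is the covariance of a Gaussian state, both for $\beta$ and for $-\beta$. Clearly
\begin{equation}\label{g1}
\gamma_0(\Psi)\leq\gamma_-(\Psi)+\sum_i(b_i-1)\gamma_-(\Phi_i,\Psi)^2\,.
\end{equation}
By \eqref{cov}, \eqref{symp} and the Schwarz inequality in $\H$, we have $\beta(\Psi,\Psi')^2\leq\gamma_+(\Psi)\gamma_-(\Psi')$. The choice $\Psi'=Z\Psi$ gives $\gamma_-(Z\Psi)\leq\gamma_+(\Psi)$. As $\gamma_-\leq\gamma_+$, we obtain
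\begin{equation}\label{g2}
\gamma_0(\Psi)\leq\gamma_-(\Psi)^{1/2}\gamma_-(Z\Psi)^{1/2}\leq\gamma_+(\Psi)\,.
\end{equation}

The state $\sigma$ is Gaussian. Since $2-b_i^{-1}\geq1$, its covariance at $\iota(\Psi_1,\Psi_2)$ is at least
\[
\gamma_+(\Psi_+)+\gamma_-(\Psi_-)+\sum_i(b_i-1)\gamma_-(\Phi_i,\Psi_-)^2\,.
\]
By \eqref{g1} and \eqref{g2}, this is at least $\gamma_0(\Psi_+)+\gamma_0(\Psi_-)=\gamma_0(\Psi_1)+\gamma_0(\Psi_2)$. On finitely many modes, a Gaussian state whose covariance majorizes that of a product state is an average of translates of that product state \cite{WW}. So Lemma \ref{finite} applies.
\end{proof}

\section{Negativity in odd space dimension}\label{odd}
In this section $h$ is a positive integer, and we determine the thresholds in $\D_h$. We reduce the eigenvalue equation to a scalar boundary value problem in the complex plane. For the chiral current on two intervals, related complex-analytic methods appear in \cite{ACHP,PHJ2}.

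Put $y(z)=(1-z)/(1+z)$. For $\f\in\D_h$ and $|z|<1$ define
\begin{equation}\label{f}
f_\f(z)=\Big(\frac z{1-z^2}\Big)^h\int\f(k)\,y(z)^{ik}\,w(k)\,dk=\sum_{n\geq0}(-i)^n(P_n,\f)\,z^{h+n}\,,
\end{equation}
where the second equality follows from \eqref{gen}. Thus $f_\f$ determines $\f$, and $f_{T\f}(z)=f_\f(qz)$. By \eqref{MP}, every function holomorphic near the closed unit disc and vanishing to order $h$ at $0$ is of the form $f_\f$.

Let $\Sigma=(-\infty,-1]\cup[1,\infty)$. Denote by $\mathcal C$ the space of functions $f$ holomorphic in $\CC\setminus\Sigma$, with continuous boundary values from each side at the real points $|x|>1$, and such that
\[
|f(z)|\leq C\,|z/(1-z^2)|^h\,.
\]
We shall also use the function
\[
\Theta(z)=(1-z)^{\frac12-h+i\k}(1+z)^{\frac12-h-i\k}\,,\qquad z\in\CC\setminus\Sigma\,,
\]
with principal branches. Its modulus is comparable to $|1-z^2|^{\frac12-h}$, and
\begin{equation}\label{hom}
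e^{\pi\k}\Theta(x-i0)+e^{-\pi\k}\Theta(x+i0)=0\,,\qquad|x|>1\,.
\end{equation}

\begin{lemma}\label{RH}
Let $\chi\in\D_h$ and $\f=F_\k\chi$. Then $f_\f$ extends to an element of $\mathcal C$, and this is the only $f\in\mathcal C$ such that
\begin{equation}\label{jump}
e^{\pi\k}f(x-i0)+e^{-\pi\k}f(x+i0)=2(-1)^h\cosh(\pi\k)\,f_\chi(1/x)\,,\qquad|x|>1\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $\int|\f|e^{\pi|k|}w\,dk\leq C\int|\chi|\,w\,dk<\infty$. So the integral in \eqref{f} is bounded and continuous for $|\arg y|\leq\pi$, and holomorphic for $|\arg y|<\pi$. The latter domain corresponds to $z\in\CC\setminus\Sigma$, hence $f_\f\in\mathcal C$.

At $z=x\mp i0$ we have $y=e^{\pm i\pi}y(1/x)$, thus $y^{ik}=e^{\mp\pi k}y(1/x)^{ik}$. Also, $x/(1-x^2)$ changes sign under $x\mapsto1/x$. So \eqref{jump} follows from $\cosh\pi(k-\k)\,\f(k)=\cosh(\pi\k)\chi(k)$.

Let $g$ be the difference of two solutions. By \eqref{hom}, $g/\Theta$ extends holomorphically across the cuts. It is $O(|1\mp z|^{-1/2})$ near $\pm1$, so it is entire. It is $O(|z|^{h-1})$ at infinity and vanishes to order $h$ at $0$, so it is zero.
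\end{proof}

Choose $\e\in\{0,1\}$ so that $N=h-\e$ is odd, and put
\[
\tau=\frac{2\sqrt q}{1+q}=\frac{2R}L\,,\qquad\xi=\log\frac{1+\tau}{1-\tau}\,,\qquad\text{so that}\quad\cosh\xi=\frac{L^2+4R^2}{L^2-4R^2}\,.
\]
By the Mehler--Dirichlet formula, the Legendre function is
\begin{equation}\label{MD}
\mathsf P^{-\e}_{s-\frac12}(\cosh\xi)=C_\e(\xi)\int_{-\xi}^\xi e^{st}(\cosh\xi-\cosh t)^{\e-\frac12}dt\,,
\end{equation}
with $C_\e(\xi)>0$ independent of $s$. We define the $N\times N$ Toeplitz matrix
\[
M_h(\k)=\Big[\mathsf P^{-\e}_{-\frac12+i\k+j-k}(\cosh\xi)\Big]_{j,k=1}^N\,.
\]

\begin{proposition}\label{det}
On $\D_h$ we have $\dim\ker(A_\k-1)=\dim\ker M_h(\k)$.
\end{proposition}
\begin{proof}
The left side is the dimension of the space of solutions of $\f=F_\k T\f$. Let $\mathcal P$ be the space of Laurent polynomials $p=\sum_{|j|<h}p_jz^j$ with $p(q/z)=(-1)^\e p(z)$. Let $\mathcal P_0$ be the subspace of those $p$ for which
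\begin{equation}\label{g}
g(z)=\Theta(z)\Theta(q/z)p(z)
\end{equation}
has no term $z^j$ with $|j|<h$ in its Laurent series on $q<|z|<1$. We first show that the solutions correspond bijectively to $\mathcal P_0$.

Let $\f$ be a solution, $f=f_\f$, and
\begin{equation}\label{split}
g(z)=f(z)-(-1)^hf(q/z)\,.
\end{equation}
Then $g(q/z)=(-1)^\e g(z)$. By Lemma \ref{RH} with $\chi=T\f$, $g$ satisfies the homogeneous relation \eqref{hom}. Define $p$ by \eqref{g}. As in the proof of that lemma, $p$ is holomorphic for $|z|>q$ and $O(|z|^{h-1})$ at infinity. By the symmetry $z\mapsto q/z$, we get $p\in\mathcal P$. The series of $f(z)$ contains only powers $j\geq h$, and that of $f(q/z)$ only powers $j\leq-h$. So $p\in\mathcal P_0$, and $p$ determines $\f$.

Conversely, let $p\in\mathcal P_0$, and let $f$ be the part of the Laurent series of \eqref{g} with $j\geq h$. Then $f$ is holomorphic in the unit disc, and \eqref{split} holds on the annulus by symmetry. Formula \eqref{split} extends $f$ to an element of $\mathcal C$. The function $f(qz)$ is holomorphic for $|z|<1/q$, so it equals $f_\chi$ for some $\chi\in\D_h$. By \eqref{hom}, $f$ satisfies \eqref{jump}. Lemma \ref{RH} gives $f=f_\f$ with $\f=F_\k\chi$. Then $f_\chi(z)=f_\f(qz)$, that is $\chi=T\f$, so $\f$ is a solution.

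We now compute $\dim\mathcal P_0$. On the circle $z=\sqrt q\,e^{i\vartheta}$, with $x=\cos\vartheta$, the elements of $\mathcal P$ are the functions $\sin^\e\!\vartheta\;Q(x)$ with $Q$ a polynomial of degree less than $N$. On this circle $\Theta(z)\Theta(q/z)$ is a constant multiple of
\[
\Lambda(x)=(1-\tau x)^{\frac12-h+i\k}(1+\tau x)^{\frac12-h-i\k}\,.
\]
By parity in $\vartheta$, $\mathcal P_0$ is thus the kernel of the bilinear form
\[
(Q,Q')\mapsto\int_{-1}^1Q\,Q'\,\Lambda\,(1-x^2)^{\e-\frac12}dx\,.
\]
In the basis $Q_j=(1-\tau x)^j(1+\tau x)^{N-1-j}$, $0\leq j<N$, its entries are
\[
\int_{-1}^1\Big(\frac{1-\tau x}{1+\tau x}\Big)^{s}(1-\tau^2x^2)^{-\e-\frac12}(1-x^2)^{\e-\frac12}dx\,,\qquad s=i\k+j+k-N+1\,.
\]
Substitute $\tau x=-\tanh(t/2)$, $|t|<\xi$. Then $1-\tau^2x^2=\cosh^{-2}(t/2)$. Up to constants, $1-x^2$ is $(\cosh\xi-\cosh t)\cosh^{-2}(t/2)$ and $dx$ is $\cosh^{-2}(t/2)\,dt$. The powers of $\cosh(t/2)$ cancel, and we get a fixed multiple of \eqref{MD}. Reversing the order of the columns gives $M_h(\k)$.
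\end{proof}

For odd $d$ all the $h_\ell$ are integers. Theorem \ref{equal} and Prop.~\ref{det} then give the following formula.

\begin{theorem}\label{exact}
Let $d\geq3$ be odd. For every $L>2R$,
\[
\En=\Ed=\sum_{\ell\geq0}m_\ell\sum_{\k}\log\coth\pi\k\,.
\]
The inner sum is over the zeros $\k>0$ of $\det M_{h_\ell}(\k)$, each counted $\dim\ker M_{h_\ell}(\k)$ times. The series converges. For $d=3$ we have $h_\ell=\ell+1$ and $m_\ell=2\ell+1$.
\end{theorem}

\section{The prolate operator and large distances}
We return to general $d\geq2$, so $h\in\{\frac12,1,\frac32,\dots\}$.

\subsection{Imaginary bandwidth}
In this subsection $B$ is the unit ball of $\RR^{4h}$. For $c>0$, we consider on the radial functions in $L^2(B)$ the operator
\[
(\F_cf)(x)=\Big(\frac c{2\pi}\Big)^{2h}\int_Be^{c\,x\cdot y}f(y)\,dy\,.
\]
Up to a phase, this is the truncated Fourier transform with imaginary bandwidth. Integrating over the angles and setting $u=r^2$, we see that $\F_c$ is unitarily equivalent to the operator on $L^2(0,1)$ with kernel
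\begin{equation}\label{kernel}
\frac c2I_{2h-1}(c\sqrt{uv})=\sum_{n\geq0}g_n(u)g_n(v)\,,\qquad g_n(u)=\frac{(c/2)^{n+h}\,u^{n+h-\frac12}}{\sqrt{n!\,\Gamma(n+2h)}}\,,
\end{equation}
where $I_\alpha$ is the modified Bessel function. So $\F_c$ is positive and of trace class. Its non-zero eigenvalues are those of the Gram matrix of the $g_n$,
\begin{equation}\label{gram}
G_h(c)_{nm}=\frac{(c/2)^{n+m+2h}}{(n+m+2h)\sqrt{n!\,m!\,\Gamma(n+2h)\Gamma(m+2h)}}\,.
\end{equation}
Put $\lambda_h(c)=\|\F_c\|$, a continuous function of $c$.

\begin{lemma}\label{PF}
The eigenvalue $\lambda_h(c)$ is simple, with a positive eigenfunction, and
\begin{equation}\label{mono}
\lambda_{h+1}(c)<\lambda_h(c)\,,\qquad\lambda_h(c')\geq(c'/c)^{2h}\lambda_h(c)\quad(c'\geq c)\,.
\end{equation}
So there is a unique $c(h)>0$ with $\lambda_h(c(h))=1$, and $c(h)<c(h+1)$.
\end{lemma}
\begin{proof}
The kernel \eqref{kernel} is strictly positive, so the Perron--Frobenius theorem applies. The kernel decreases strictly when $h$ is replaced by $h+1$, because $I_\alpha(z)-I_{\alpha+2}(z)=2(\alpha+1)I_{\alpha+1}(z)/z>0$. The second inequality holds for each rank one term in \eqref{kernel}.
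\end{proof}

The extremal function is found through the prolate operator, as for real bandwidth.

\begin{proposition}\label{prolate}
The operator $-W(ic)=-\nabla(1-r^2)\nabla-c^2r^2$ has a strictly positive eigenfunction $\psi\in C^\infty(\bar B)$, unique up to a factor. It is the ground state, it is radial, and $\F_c\psi=\lambda_h(c)\psi$. In particular, $c(h)$ is characterized by the equation
\begin{equation}\label{norm1}
\Big(\frac c{2\pi}\Big)^{2h}\int_B\psi\,dx=\psi(0)\,.
\end{equation}
\end{proposition}
\begin{proof}
The function
\[
W(ic)_x\,e^{c\,x\cdot y}=\big(c^2(|x|^2+|y|^2-|x|^2|y|^2)-2c\,x\cdot y\big)e^{c\,x\cdot y}
\]
is symmetric in $x,y$. Also, $W(ic)$ is Hermitian on $C^\infty(\bar B)$, since $1-r^2$ vanishes on the boundary, see \cite{L23}. So $W(ic)$ commutes with $\F_c$ on smooth radial functions.

The leading eigenfunction $\psi$ of $\F_c$ is smooth and strictly positive on $\bar B$. By simplicity, $-W(ic)\psi=E\psi$ for some $E$. For $g\in C^\infty(\bar B)$, integration by parts gives
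\[
\big(g\psi,(-W(ic)-E)g\psi\big)=\int_B(1-r^2)\psi^2|\nabla g|^2dx\,.
\]
So $E$ is the lowest eigenvalue, and it is simple. Eigenfunctions for other eigenvalues are orthogonal to $\psi$, hence not positive. Finally, we evaluate $\F_c\psi$ at $0$.
\end{proof}

For example, take $h=1$, $c=j_{0,1}$ and $\psi=J_0(c\sqrt{1-r^2})/r^2$ on the ball of $\RR^4$. This function is smooth and positive, and Bessel's equation gives $W(ic)\psi=4\psi$. Both sides of \eqref{norm1} are equal to $\frac c2J_1(c)$. Therefore
\begin{equation}\label{c1}
c(1)=j_{0,1}\,.
\end{equation}

\subsection{The limit of distant balls}
We first bound $A_\k$ uniformly in the sector.

\begin{lemma}\label{tail}
For $q\leq1/64$ and $\k>0$, in every sector $\D_h$,
\[
(e_n,A_\k e_n)\leq2\cdot4^{-h-n}\,e^{8\pi\sqrt q\,\k}\,.
\]
Hence $n(\k)\leq\Tr A_\k\leq Ce^{8\pi\sqrt q\,\k}$, with $C$ depending only on $d$.
\end{lemma}
\begin{proof}
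Put $b=8\sqrt q$ and choose $\theta\in[0,\pi)$ with $\cos(\theta/2)=b$. Then $\pi-\theta\leq\pi b$, so
\[
F_\k(k)\leq2e^{\pi\k}e^{-\pi|k-\k|}\leq2e^{\pi b\k}e^{\theta k}\,.
\]
By \eqref{gen} and \eqref{MP}, for small $z,z'$,
\[
\sum_{n,m}z^nz'^m\int P_nP_m\,e^{\theta k}w\,dk=\Gamma(2h)\big(b(1-zz')-\sqrt{1-b^2}\,(z+z')\big)^{-2h}\,.
\]
The right side has non-negative Taylor coefficients. Its series converges at $z=z'=b/4$, where the bracket is at least $b/4$. So $\int P_n^2e^{\theta k}w\,dk\leq\Gamma(2h)(4/b)^{2h+2n}$. Since $\|P_n\|^2\geq\Gamma(2h)$, we get
\[
(e_n,A_\k e_n)\leq2e^{\pi b\k}(16q/b^2)^{h+n}\,,
\]
as claimed. The trace bound follows because $m_\ell$ grows polynomially.
\end{proof}

\begin{proposition}\label{limit}
Fix $h$ and let $\k=c/(4\sqrt q)$. As $q\to0$, the matrix of $A_\k|_{\D_h}$ in the basis $e_n$ is $G_h(c)+O(q\log\frac1q)$ in norm, uniformly for $c$ in compact subsets of $(0,\infty)$.
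\end{proposition}
\begin{proof}
We first show that, uniformly for complex $|u|\leq5$,
\begin{equation}\label{Lap}
S_q(u):=q^h\int F_\k(k)\,e^{2\sqrt q\,ku}\,w(k)\,dk=\int_0^{c/2}y^{2h-1}e^{yu}dy+O\big(q\log\tfrac1q\big)\,.
\end{equation}
Write
\[
F_\k w=(1+e^{-2\pi\k})\,\eta(k-\k)\,\varrho(k)\,,\qquad\eta(t)=\frac1{1+e^{2\pi t}}\,,\qquad\varrho=e^{\pi k}w\,.
\]
The first factor is $1$ up to an exponentially small term. Put $\varrho_0(k)=2^{2h}k^{2h-1}$ for $k>0$ and $\varrho_0(k)=0$ for $k\leq0$. For small $q$, the function $\eta(k-\k)e^{2\sqrt q\,ku}$ is $O(e^{|k|})$ for $k\leq0$, bounded on $[0,\k]$, and $O(e^{-\pi(k-\k)})$ for $k\geq\k$.

We replace $\varrho$ by $\varrho_0$. By Stirling's formula, $\varrho-\varrho_0$ is $O((1+k)^{2h-3})$ for $k>0$ and $O(e^{-\pi|k|})$ for $k\leq0$. If $h\geq1$, the error is thus bounded by a constant times
\[
q^h\Big(1+\int_0^{2\k}(1+k)^{2h-3}dk\Big)=O\big(q\log\tfrac1q\big)\,.
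\]
If $h=\frac12$, then $w=1/\cosh\pi k$, and $\varrho-\varrho_0=-2\,{\rm sgn}(k)\eta(|k|)$ is odd and decays exponentially. On $|k|\leq\k/2$ we have $\eta(k-\k)e^{2\sqrt q\,ku}=1+O(\sqrt q\,(1+|k|))$. The constant term integrates to zero, so the error is $O(q)$.

Next we replace $\eta(k-\k)$ by the characteristic function of $k<\k$. The difference is odd in $k-\k$ and decays exponentially. On $|k-\k|\leq\k/2$, the derivative of $q^h\varrho_0(k)e^{2\sqrt q\,ku}$ is $O(q^h\k^{2h-2})=O(q)$, and the remaining region gives an exponentially small term. So this error is $O(q)$ too. The substitution $y=2\sqrt q\,k$ now gives \eqref{Lap}.

By \eqref{gen}, for $|z|,|z'|\leq2$ and small $q$,
\[
\sum_{n,m}z^nz'^m(P_n,A_\k P_m)=\big((1+qz^2)(1+qz'^2)\big)^{-h}S_q(u)\,,
\]
where $u=(\arctan\sqrt q\,z+\arctan\sqrt q\,z')/\sqrt q=z+z'+O(q)$. By \eqref{Lap} and the Cauchy estimates,
\[
(P_n,A_\k P_m)=\frac{(c/2)^{n+m+2h}}{n!\,m!\,(n+m+2h)}+O\big(2^{-n-m}q\log\tfrac1q\big)\,,
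\]
uniformly in $n,m$. Dividing by $\|P_n\|\,\|P_m\|\geq\Gamma(2h)$, we obtain \eqref{gram} with an error $O(q\log\frac1q)$ in Hilbert--Schmidt norm.
\end{proof}

\begin{corollary}\label{first}
The first threshold $\k(h)$ of the sector $\D_h$ satisfies
\[
4\sqrt q\,\k(h)=c(h)+O\big(q\log\tfrac1q\big)\,.
\]
\end{corollary}
\begin{proof}
Let $\delta=Cq\log\frac1q$ with $C$ large. By Prop.~\ref{limit} and \eqref{mono}, the norm of $A_\k|_{\D_h}$ is less than $1$ at $c=c(h)-\delta$ and larger than $1$ at $c=c(h)+\delta$. Now apply Lemma \ref{BS}.
\end{proof}

We can now determine the large distance behaviour.

\begin{theorem}\label{asym}
Let $d\geq2$ and $c_d=c(\frac{d-1}2)$. As $L/R\to\infty$,
\[
\En=\Ed=2\exp\Big(-\frac{\pi c_dL}{2R}\Big)\Big(1+O\Big(\frac RL\log\frac LR\Big)\Big)\,.
\]
In three space dimensions, $c_3=j_{0,1}$.
\end{theorem}
\begin{proof}
By Lemma \ref{PF} we can fix $c'$, with $c(h_0)<c'<c(h_0+1)$, such that the second eigenvalue of $G_{h_0}(c')$ is less than $1$. Put $\k'=c'/(4\sqrt q)$.

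By Lemma \ref{tail}, $\|A_{\k'}\|<1$ in all sectors with $\ell\geq\ell_0$, for some $\ell_0$ independent of $q\leq1/64$. Prop.~\ref{limit} applies to the finitely many other sectors. As $m_0=1$, we get $n(\k')=1$ for small $q$. So $\k_1=\k(h_0)$, and $\k_j\geq\k'$ for $j\geq2$. By Lemma \ref{tail} again,
\[
\sum_{j\geq2}\log\coth\pi\k_j\leq\int_{\k'}^\infty n(\k)\frac{2\pi\,d\k}{\sinh2\pi\k}=O\big(e^{-\pi c'/(2\sqrt q)}\big)\,.
\]
On the other hand, Corollary \ref{first} gives
\[
\log\coth\pi\k_1=2e^{-2\pi\k_1}\big(1+O(e^{-4\pi\k_1})\big)=2e^{-\pi c_d/(2\sqrt q)}\big(1+O(\sqrt q\log\tfrac1q)\big)\,.
\]
We conclude by Theorem \ref{equal}, because $c'>c_d$ and $q^{-1/2}=L/R-\sqrt q$. The value of $c_3$ is \eqref{c1}.
\end{proof}

For $d=2$, $c_2$ is the value of $c$ at which the kernel $\frac c2I_0(c\sqrt{uv})$ has norm one on $L^2(0,1)$. The approximation $c_2\approx1.668$ quoted in the Introduction comes from truncating the matrix \eqref{gram}, and it is not used in any proof.

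\section{Unequal radii and the Maxwell field}
We close with two direct extensions. For balls of radii $R_1,R_2$, the inversive distance is $(L^2-R_1^2-R_2^2)/(2R_1R_2)$. So all the results hold with $L/R$ replaced by
\[
\sqrt{\frac{L^2-(R_1-R_2)^2}{R_1R_2}}\,.
\]

Our proofs used only conformal covariance, duality, the geometric modular group of the ball, and the decomposition in Lemma \ref{sectors}. For the Maxwell field in $d=3$, the first three properties are established in \cite{Hi}. By \cite{LMPR}, the one-particle space decomposes under the same ${\rm SL}(2,\RR)$ as $\bigoplus_{\ell\geq1}\D_{\ell+1}\otimes\CC^{2(2\ell+1)}$.

\begin{corollary}
For the Maxwell field in three space dimensions and $L>2R$,
\[
\En=\Ed=2\sum_{\ell\geq1}(2\ell+1)\sum_\k\log\coth\pi\k\,,
\]
where $\k$ runs over the positive zeros of $\det M_{\ell+1}(\k)$, counted as in Theorem \ref{exact}. As $L/R\to\infty$,
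\[
\En=\Ed\sim12\exp\Big(-\frac{\pi j_{1,1}L}{2R}\Big)\,.
\]
\end{corollary}
\begin{proof}
The first formula follows as in Section \ref{odd}. The lowest sector is $\D_2$, with multiplicity $6$. So the proof of Theorem \ref{asym} gives $\En\sim12\,e^{-\pi c(2)L/2R}$.

By Prop.~\ref{det}, $\k(2)$ is the first positive zero of $\mathsf P^{-1}_{-\frac12+i\k}(\cosh\xi)$. Put $\k=c/\xi$ and let $\xi\to0$. After normalization, the integral in \eqref{MD} converges locally uniformly to
\[
\int_{-1}^1e^{ict}\sqrt{1-t^2}\,dt=\pi J_1(c)/c\,.
\]
The functions involved are real for real $c$, and the zeros of the limit are simple. Hence $\xi\k(2)\to j_{1,1}$. Since $\xi\sim4\sqrt q$, Corollary \ref{first} gives $c(2)=j_{1,1}$.
\end{proof}

\end{document}
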